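# Hyperbolic almost complex manifolds without smoothness: finite automorphism groups and the sharp form of Brody's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov and Overholt proved that a closed manifold with a smooth almost complex structure and no entire curves is Kobayashi hyperbolic and has a finite automorphism group. We prove that the finiteness theorem holds for every continuous structure, with a bound that is uniform under $C^0$-small perturbations. In contrast, in dimension at least four, Brody's theorem holds for all structures with a given modulus of continuity if and only if that modulus satisfies the Dini condition. In these dimensions the Kobayashi pseudodistance vanishes identically for a dense set of continuous structures.

## 1. Introduction

Let $M$ be a closed connected smooth manifold of dimension $2n$, with a smooth Riemannian metric and distance $\rho$. Let $J$ be a continuous almost complex structure on $M$, and let $\|J'-J\|$ denote the supremum norm. Write $D_r=\{|z|<r\}\subset\mathbb C$ and $D=D_1$.

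A *$J$-curve* is a continuous $W^{1,2}_{\rm loc}$ map $u$ from a plane domain to $M$ with $\partial_2u=J(u)\partial_1u$ almost everywhere. The Kobayashi pseudodistance $d_J(p,q)$ is the infimum of the total Poincaré lengths of chains of $J$-curves $D\to M$ joining $p$ to $q$, as in [KO]. The structure is *Kobayashi hyperbolic* if $d_J$ is a distance. It is *Brody hyperbolic* if every $J$-curve $\mathbb C\to M$ is constant. The first property implies the second.

A continuous map $M\to M$ is *$J$-holomorphic* if it sends $J$-curves to $J$-curves. This includes every $C^1$ map whose differential commutes with $J$. The group $\operatorname{Aut}(M,J)$ consists of the homeomorphisms that are $J$-holomorphic together with their inverses.

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. The class $C^\omega$ consists of the structures with modulus of continuity $O(\omega)$ in smooth charts. The modulus is *Dini* if $\int_0^1\omega(r)\,dr/r<\infty$.

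### Previous results

For $C^\infty$ structures, Kruglikov and Overholt [KO, Theorems 1, 2, 4, 7] proved four statements:

- $d_J$ is finite and continuous.
- Brody's theorem [Br] holds: the two notions of hyperbolicity agree.
- A hyperbolic $(M,J)$ has finitely many automorphisms.
- Hyperbolicity is open in the $C^\infty$ topology.

Debalme [De] proved Brody's theorem for $C^2$ structures. Ivashkovich and Rosay [IR] constructed complete hyperbolic neighborhoods for $C^1$ structures. For Hölder structures, curves satisfy $C^{1,\alpha}$ estimates [NW, Si], and I regard Brody's theorem in that class as implicit in these estimates. The infinitesimal Kobayashi metric of a Hölder structure can nevertheless fail to be upper semicontinuous [IPR, CP]. For continuous structures, $W^{1,p}$ estimates and Gromov compactness are known [IS].

Other developments concern smooth or integrable structures. They include finiteness for algebraically hyperbolic projective manifolds [BKV], semicontinuity of automorphism groups of certain domains [BGL], and isoperimetric criteria for hyperbolicity [LYY]. I know of no earlier finiteness theorem for continuous structures, and no earlier counterexample to Brody's theorem for them.

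### New results

**Theorem A.** *Let $J$ be continuous and Brody hyperbolic.*

1. *The group $\operatorname{Aut}(M,J)$ is finite, and it contains every surjective $J$-holomorphic map $M\to M$.*
2. *There are $\varepsilon>0$ and $N$ such that every continuous $J'$ with $\|J'-J\|\le\varepsilon$ is Brody hyperbolic and has at most $N$ automorphisms.*
3. *If $J$ is Lipschitz, $\varepsilon$ can be chosen so that each such $\operatorname{Aut}(M,J')$ is isomorphic to a subgroup of $\operatorname{Aut}(M,J)$.*

**Theorem B.**

1. *For every continuous $J$ and every $0<\alpha<1$, we have $d_J\le C_\alpha\rho^\alpha$.*
2. *If $\omega$ is Dini and $J\in C^\omega$ is Brody hyperbolic, then $d_J\ge c\rho$ for some $c>0$.*
3. *If $\omega$ is not Dini and $n\ge2$, every smooth hyperbolic structure is a uniform limit of $C^\omega$ structures that are Brody hyperbolic but not Kobayashi hyperbolic.*
4. *If $n\ge2$, the structures with $d_J\equiv0$ are dense among all continuous almost complex structures on $M$.*

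Part B(3) applies, for example, to products of curves of genus two. Part B(2) is what standard elliptic theory predicts. The main new assertions are Theorem A, B(3) and B(4).

The finiteness proof in [KO] uses the distance $d_J$, the Lie algebra of the automorphism group, and the identity $[\xi,J\xi]=0$ for its elements. Here $d_J$ may vanish identically, and the bracket is not defined. We instead build an approximate entire curve directly from the orbits of one automorphism close to the identity.

Continuity cannot simply be dropped from Theorem A. On $(\mathbb R^2/\mathbb Z^2)\times\Sigma$, with $\Sigma$ of genus two and torus coordinates $(a,b)$, use the product complex structure for $0\le b<\frac12$ and its negative for $-\frac12\le b<0$. The bounded function $e^{2\pi i(a+i|b|)}$ is holomorphic along every curve. An entire curve therefore lies in a copy of $\Sigma$ and is constant. Yet all translations in $a$ are automorphisms.

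Several devices below are classical. Choosing a scale by an extremal ratio goes back to Brody and Zalcman, and to L. Simon's proof of Schauder estimates. The doubling and averaging arguments are modeled on "no small subgroups" arguments from Hilbert's fifth problem. Radial stretchings are standard in quasiconformal theory.

## 2. Two planar lemmas

Let $\mathcal C$ be the Cauchy transform, so that $\bar\partial\mathcal Cf=f$. The Beurling transform $\mathcal S=\partial\mathcal C$ has kernel $-1/(\pi z^2)$ and is bounded on $L^p(\mathbb C)$ for $1<p<\infty$; see [AIM]. Put
$$\|f\|_{p,r}=\Big(r^{-2}\int_{D_r}|f|^p\Big)^{1/p}.$$
For $p>2$ and $z,w\in D_r$, Morrey's inequality reads
$$|u(z)-u(w)|\le Cr\,(|z-w|/r)^{1-2/p}\|du\|_{p,r}.$$

The first lemma is standard.

**Lemma 1.** *For $p>2$ there are $\kappa_p>0$ and $C$ such that every bounded $u\in W^{1,2}_{\rm loc}(D_2,\mathbb C^n)$ with $|\bar\partial u|\le\kappa_p|\partial u|+b$, where $b\ge0$ is constant, satisfies*
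$$\|du\|_{p,1}\le C(\sup|u|+b).$$

*Proof.* Write $\bar\partial u=Q\partial u+h$ with measurable $Q,h$ such that $|Q|\le\kappa_p$ and $|h|\le b$. Let $\chi\in C_c^\infty(D_2)$ equal $1$ on $D$. Then $f=\bar\partial(\chi u)$ satisfies
$$(I-Q\mathcal S)f=\chi h+(\bar\partial\chi)u-Q((\partial\chi)u).$$
For small $\kappa_p$, the same Neumann series inverts $I-Q\mathcal S$ on $L^2$ and on $L^p$. This bounds $f$ and $\partial(\chi u)=\mathcal Sf$ in $L^p$. ∎

In particular, a locally bounded sequence with $|\bar\partial u_k|\le o(1)|\partial u_k|$ on compact sets subconverges to a holomorphic map. Here and below, *subconverges* means that a subsequence converges locally uniformly.

**Lemma 2.** *For $\frac12<\alpha<1$ there are $\mu_0>0$ and $C$ with the following property. Let $A:\mathbb C^n\to\operatorname{End}_{\mathbb R}(\mathbb C^n)$ be continuous, with $\mu=\sup|A|\le\mu_0$. For all $x,a\in\mathbb C^n$ and $R\ge2$ there is $u\in W^{1,4}(D_R)$ with*
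$$\bar\partial u=A(u)\partial u,\qquad u(0)=x,\qquad u(1)=x+a,$$
$$\sup_{D_R}|u(z)-x-az|\le C\mu|a|R^{1/\alpha}.$$

*Proof.* Put $\delta=1/\alpha-1\in(0,1)$. Extend functions in $L^4(D_R)$ by zero and use the equivalent norm $\|f\|_*=\sup_{r\ge1}r^{-\delta}\|f\|_{4,r}$. Define
$$Pf(z)=\mathcal Cf(z)-(1-z)\mathcal Cf(0)-z\,\mathcal Cf(1).$$
We claim that, with $C$ independent of $R$,
$$\|\partial Pf\|_{4,r}\le Cr^\delta\|f\|_*\qquad(r\ge1).\tag{1}$$

Assume $\|f\|_*=1$. Write $f=\sum f_j$, where $f_0$ is the part of $f$ on $D_2$ and, for $j\ge1$, $f_j$ is the part on $\{2^j\le|z|<2^{j+1}\}$. Then $\partial Pf_j=\mathcal Sf_j-c_j$, where $c_j=\mathcal Cf_j(1)-\mathcal Cf_j(0)$.

Hölder's inequality gives $|c_0|\le C$. For $j\ge1$ we have $\int|f_j|\le C2^{j(2+\delta)}$ and $c_j=\int_0^1(\mathcal Cf_j)'$, so $|c_j|\le C2^{j\delta}$. There are now two cases.

- If $2^j<2r$, the $L^4$ bound for $\mathcal S$ gives $\|\partial Pf_j\|_{4,r}\le C2^{j\delta}$.
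- If $2^j\ge2r$, then $\mathcal Cf_j$ is holomorphic on $\overline D_r$ with second derivative at most $C2^{j(\delta-1)}$. Hence $|\partial Pf_j|\le Cr2^{j(\delta-1)}$ there.

Summing over $j$ proves (1).

For $w\in C(\overline D_R,\mathbb C^n)$, consider the equation $f=A(w)(a+\partial Pf)$. By (1), if $\mu_0$ is small it has a unique solution. This solution depends continuously on $w$ and satisfies $\|f\|_*\le C\mu|a|$. By Morrey's inequality, the map $w\mapsto x+az+Pf$ has relatively compact range in $C(\overline D_R,\mathbb C^n)$, and $\sup|Pf|\le CR^{1+\delta}\|f\|_*$. Schauder's theorem gives a fixed point $u$, which has the stated properties. ∎

## 3. Discs in $M$

For $q\in M$ choose a complex-linear isomorphism $E_q:\mathbb C^n\to(T_qM,J_q)$, with $E_q$ and $E_q^{-1}$ bounded independently of $q$. The *chart at $q$* is $x\mapsto\exp_q(E_qx)$. Write $B_s$ for the closed ball of radius $s$ about $0$ in $\mathbb C^n$. The charts are uniformly bi-Lipschitz on a fixed ball $B_{2s_0}$. In them, $|J(x)-i|\le\omega_0(|x|)$ for a modulus $\omega_0$ independent of $q$.

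Structures $J'$ near $i$ correspond bijectively to small antilinear maps $A=(J'+i)^{-1}(i-J')$. The equation for $J'$-curves is then $\bar\partial u=A(u)\partial u$.

An *$(\varepsilon,b)$-curve* is a continuous $W^{1,2}_{\rm loc}$ map to $M$ with
$$|\partial_2u-J(u)\partial_1u|\le\varepsilon|du|+b\quad\text{a.e.}$$
If $\|J'-J\|\le\varepsilon$, every $J'$-curve is an $(\varepsilon,0)$-curve. In a chart, when $\varepsilon$ and $|u|$ are small, an $(\varepsilon,b)$-curve satisfies
$$|\bar\partial u|\le C(\varepsilon+\omega_0(|u|))|\partial u|+Cb.\tag{2}$$

A locally uniform limit of $(\varepsilon_k,b_k)$-curves $u_k$, with $\varepsilon_k,b_k\to0$, is a $J$-curve. Indeed, Lemma 1 gives weak convergence of the derivatives in $L^4_{\rm loc}$, while $J(u_k)$ converges locally uniformly.

**Lemma 3.** *For $\frac12<\alpha<1$ there are $\varepsilon,c>0$ with the following property. If $\|J'-J\|\le\varepsilon$, $0<t\le\frac12$ and $\rho(q,q')\le ct^{1/\alpha}$, then some $J'$-curve $u:D\to M$ has $u(0)=q$ and $u(t)=q'$.*

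*Proof.* In the chart at $q$, the coefficient $A$ of $J'$ satisfies $|A|\le\mu_0$ on a fixed small ball. Extend it to $\mathbb C^n$ by radial retraction onto that ball. Apply Lemma 2 with $x=0$, $R=1/t$, and $a$ the coordinate of $q'$. For small $c$ the solution stays in the ball, so it is a $J'$-curve. Rescale its domain to $D$. ∎

Subdividing a geodesic when the two points are far apart, we obtain
$$d_{J'}\le C\rho^\alpha\quad\text{uniformly for }\|J'-J\|\le\varepsilon.\tag{3}$$
This proves **Theorem B(1)**.

**Lemma 4.** *Let $J$ be Brody hyperbolic and $0<\alpha<1$. There are $\varepsilon>0$ and $C$ such that every $(\varepsilon,1)$-curve $u:D\to M$ satisfies*
$$\rho(u(0),u(z))\le C|z|^\alpha\qquad(z\in D).$$

*Proof.* Put $p=2/(1-\alpha)$. Fix $\sigma_0>0$ so small that, for small $\varepsilon$, (2) and Lemma 1 apply to $(\varepsilon,1)$-curves lying in a ball of radius $\sigma_0$. By Morrey's inequality, it suffices to find $\varepsilon,r>0$ such that $\rho(u(0),u(z))<\sigma_0$ on $D_r$ for all $(\varepsilon,1)$-curves $u$.

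Otherwise there are $(1/k,1)$-curves $u_k$ that violate this on $D_{1/k}$. Maximize
$$\frac{\frac12-|z|}{|z-w|}$$
over the compact set of pairs $z,w\in\overline D_{1/2}$ with $\rho(u_k(z),u_k(w))\ge\sigma_0$. Let $(z_k,w_k)$ be a maximizer and $2R_k\ge k/2$ the maximum. Put $r_k=|z_k-w_k|$, so $r_k\to0$.

The maps $v_k(\zeta)=u_k(z_k+r_k\zeta)$ are $(1/k,r_k)$-curves on $D_{R_k}$. By maximality, $\rho(v_k(\zeta),v_k(\zeta'))<\sigma_0$ whenever $|\zeta-\zeta'|<\frac12$. By Lemma 1 they subconverge to an entire $J$-curve. Its oscillation on $\overline D$ is at least $\sigma_0$, a contradiction. ∎

If $\|J'-J\|\le\varepsilon$ and $u$ is an entire $J'$-curve, apply Lemma 4 to $u(Rz)$ and let $R\to\infty$. It follows that $u$ is constant. Thus **Brody hyperbolicity is $C^0$-open**.

## 4. The finiteness theorem

In this section $J$ is Brody hyperbolic. Call a group $G$ of homeomorphisms of $M$ *$\varepsilon$-holomorphic* if there is a continuous $J'$ with $\|J'-J\|\le\varepsilon$ such that $g\circ u$ is an $(\varepsilon,0)$-curve for every $g\in G$ and every $J'$-curve $u$. The group $\operatorname{Aut}(M,J')$ is an example.

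**Theorem 5.** *There are $\varepsilon>0$ and $N$ such that every $\varepsilon$-holomorphic group has at most $N$ elements.*

Fix $\alpha=0.99$. Join two nearby points by a disc from Lemma 3, and apply Lemma 4 to its image. For small $\varepsilon$, this shows that all elements of all $\varepsilon$-holomorphic groups satisfy
$$\rho(gp,gq)\le C\rho(p,q)^{\alpha^2}.\tag{4}$$

Put $|g|=\max_q\rho(q,gq)$, so that $|gh|\le|g|+|h|$. Below, $G_k$ denotes an $\varepsilon_k$-holomorphic group with associated structure $J_k$, where $\varepsilon_k\to0$.

### 4.1. Rescaling

**Lemma 6.** *Let $g_k\in G_k$, $q_k\in M$ and $s_k\to0$. In the chart at $q_k$, put $\hat g_k(x)=g_k(s_kx)/s_k$. Suppose that on each ball these maps are, for large $k$, defined and uniformly bounded. Then they subconverge to a holomorphic map $\mathbb C^n\to\mathbb C^n$.*

*Proof.* Fix $L$. Let $x\in B_L$, $R\ge2$ and $|a|R^{1/\alpha}\le1$. The coefficient $A$ of $J_k$ in the rescaled chart tends to zero uniformly on $B_{L+2}$. Extend it by radial retraction and apply Lemma 2.

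For large $k$, independently of $x,a,R$, the resulting solution $u_k$ stays in $B_{L+2}$. So $s_ku_k$ is a $J_k$-curve. The maps $\hat g_k\circ u_k$ are uniformly bounded on $D_R$, and by (2) they satisfy $|\bar\partial(\hat g_k\circ u_k)|\le o(1)|\partial(\hat g_k\circ u_k)|$. Lemma 1 with $p=4$ and Morrey's inequality give
$$|\hat g_k(x+a)-\hat g_k(x)|\le C_LR^{-1/2}.$$
Taking $R=|a|^{-\alpha}$ for small $a$ proves equicontinuity.

Let $\Phi$ be a subsequential limit. Now fix $R=2$ and $|a|\le\frac14$. Then $u_k\to x+az$ uniformly, so $\Phi(x+az)$ is holomorphic in $z$. Thus $\Phi$ is continuous and separately holomorphic, hence holomorphic. ∎

**Lemma 7.** *There are $\sigma,\varepsilon>0$ such that every element $g$ of an $\varepsilon$-holomorphic group with $|g|\le\sigma$ satisfies $|g^2|\ge2^\alpha|g|$.*

*Proof.* Otherwise there are $g_k\in G_k$ with $0<s_k=|g_k|\to0$ and $|g_k^2|<2^\alpha s_k$. Rescale by $s_k$ at a point $q_k$ of maximal displacement. By Lemma 6, a subsequence of the $\hat g_k$ converges to a holomorphic map $\Phi$ with $\Phi-\mathrm{id}$ bounded. By Liouville's theorem $\Phi(x)=x+b$, and $b\ne0$ by the choice of $q_k$.

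Thus $\hat g_k(0)\to b$ and $\hat g_k^2(0)\to2b$. The point with coordinate $x$ has distance $|E_{q_k}x|$ from $q_k$. Hence $\rho(q_k,g_k^2q_k)/s_k\to2$, a contradiction. ∎

**Lemma 8.** *Let $w_k:D\to M$ be $(\varepsilon_k,0)$-curves, and let $t_k\to0$. In the chart at $w_k(0)$, put $m_k(\tau)=\max_{|z|\le\tau}|w_k(z)|$. If $m_k(t_k)/t_k^{1.8}\to\infty$, then $w_k(t_kz)/m_k(t_k)$ subconverges to a map $z\mapsto az$ with $|a|=1$.*

*Proof.* By Lemma 4, $w_k$ maps a fixed disc $\overline D_{r_0}$ into the chart, and $|w_k(z)|\le C|z|^\alpha$ there. Choose $\tau_k\in[t_k,r_0]$ maximizing $m_k(\tau)/\tau^{1.8}$. The maximum tends to infinity, so $\tau_k\to0$.

The maps $W_k(z)=w_k(\tau_kz)/m_k(\tau_k)$ vanish at $0$ and have maximum modulus $1$ on $\overline D$. They also satisfy
$$|W_k(z)|\le|z|^{1.8}\qquad(t_k/\tau_k\le|z|\le r_0/\tau_k).$$
By (2) and Lemma 1 they subconverge to an entire holomorphic map. The growth bound forces this map to be $az$ with $|a|=1$.

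We may assume that $t_k/\tau_k\to\lambda\le1$. Then $|z|\le|z|^{1.8}$ for all $|z|>\lambda$. So $\lambda=1$, and the lemma follows. ∎

### 4.2. An element close to the identity

Suppose that Theorem 5 is false. Then there are groups $G_k$ as above with at least $k$ elements. By (4) they all lie in one compact subset of $C(M,M)$. So $G_k$ contains distinct elements $g_k,h_k$ whose uniform distance tends to zero.

Put $\varphi=g_kh_k^{-1}$; from now on we usually omit the index $k$. Then $\varphi\ne\mathrm{id}$ and $|\varphi|\to0$.

Let $T$ be the least positive integer with $|\varphi^T|>\sigma$. It exists by Lemma 7, and $T\to\infty$ because $T|\varphi|>\sigma$. For $1\le j<T$, take the largest $l$ with $2^lj<T$ and apply Lemma 7 $l$ times. This gives
$$|\varphi^j|\le\sigma(2j/T)^\alpha.\tag{5}$$

The next lemma says that $\varphi$ is nearly a translation at the scale of its own displacement, unless that displacement is extremely small.

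**Lemma 9.** *Let $q_k\in M$, and put $r=|\varphi(0)|$ in the chart at $q_k$. If $rT^2\to\infty$, then $\varphi(rx)/r$ subconverges to a translation.*

*Proof.* For $0<s\le s_0$, say that a map is *small on $B_s$* if it sends $B_s$ into the chart and moves each of its points by at most $s/2$. Let $\nu(s)\le\infty$ be the least $j\ge1$ for which $\varphi^j$ is not small on $B_s$. Note that $\nu(r)=1$.

Among the integers $e\ge0$ with $4^er\le s_0$, choose one minimizing $2^{-e}\nu(4^er)$. Put $s=4^er$ and $m=\nu(s)$. Then
$$m\le2^e\le(s_0/r)^{1/2}=o(T).$$
By (5), $|\varphi^m|\to0$. Since $\varphi^m$ is not small on $B_s$, it follows that $s\to0$. Minimality also gives
$$\nu(4^ls)\ge2^lm\qquad\text{whenever }l\ge-e\text{ and }4^ls\le s_0.\tag{6}$$
Let hats denote rescaling by $s$.

*Claim: if $0\le j=j_k\le m$, then $\hat\varphi^j$ subconverges to a translation.*

Fix integers $l\ge1$ and $1\le h<2^l$. By (6), for large $k$,
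$$|\hat\varphi^{hj}(x)-x|\le4^l/2\qquad(x\in B_{4^l}).$$
With $h=1$, Lemma 6 gives a holomorphic limit $\Phi$ of at most linear growth. So $\Phi(x)=Lx+b$ for a matrix $L$. Along the same subsequence, $\hat\varphi^{hj}\to\Phi^h$ for each $h$. Letting $l\to\infty$ gives $\|L^h-I\|\le\frac12$ for every $h$.

The averages $L_H=H^{-1}\sum_{h=0}^{H-1}L^h$ therefore satisfy $\|L_H^{-1}\|\le2$. Also $(L-I)L_H=(L^H-I)/H\to0$. Hence $L=I$, which proves the claim.

If $e$ is constant along a subsequence, the claim with $j=1$ proves the lemma.

Suppose instead that $e\to\infty$. Then $|\hat\varphi(0)|=4^{-e}\to0$, so $\hat\varphi\to\mathrm{id}$ along a subsequence. Put $j=\lfloor m/3\rfloor$. By (6), $j<m/2\le\nu(s/4)$, so $|\hat\varphi^j(0)|\le\frac18$. By the claim,
$$\hat\varphi^m=(\hat\varphi^j)^3\circ\hat\varphi^{m-3j}$$
subconverges to a translation of length at most $\frac38$. Then $\varphi^m$ is small on $B_s$ for some large $k$, contradicting the definition of $m$. ∎

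### 4.3. An approximate entire curve

Put $t=T^{-0.9}$. By (5), $|\varphi|\le CT^{-0.99}=o(t^{1/\alpha})$. For large $k$, Lemma 3 therefore gives, for every $p\in M$, a $J_k$-curve $u_p:D\to M$ with
$$u_p(0)=p,\qquad u_p(t)=\varphi(p).$$
No continuity in $p$ is needed.

Choose $p_0$ with $\rho(p_0,\varphi^Tp_0)>\sigma$. Define
$$p_{m+1}=u_{p_m}(it)\quad(m\ge0),\qquad p_{m-1}=u_{p_m}(-it)\quad(m\le0),$$
and set
$$v(j+im)=\varphi^j(p_m)\qquad(j,m\in\mathbb Z).$$

Consider a unit lattice square in the upper half-plane, with lower left corner $j+im$. The map $w=\varphi^j\circ u_{p_m}$ is an $(\varepsilon_k,0)$-curve. Put $q=w(0)$. The values of $v$ at the four corners are
$$q,\qquad w(t)=\varphi(q),\qquad w(it),\qquad\varphi(w(it)).$$
For a square in the lower half-plane, use its upper left corner and replace $it$ by $-it$. By Lemma 4, the diameter of the four values tends to zero, uniformly over all squares.

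Call the square *large* if $\max_{|z|\le t}|w(z)|\ge T^{-3/2}$ in the chart at $q$.

**Large squares.** Take any sequence of large squares, with $k\to\infty$. Lemma 8 applies, since $t^{1.8}=T^{-1.62}$. Put $a=w(t)=\varphi(0)$. Along a subsequence,
$$|a|\ge\tfrac12T^{-3/2},\qquad w(\pm it)=\pm ia+o(|a|).$$
Since $|a|T^2\to\infty$, Lemma 9 applies too. Along a further subsequence, the four corner values are
$$0,\qquad a,\qquad\pm ia+o(|a|),\qquad a\pm ia+o(|a|).\tag{7}$$
The sequence of squares was arbitrary. Hence the errors in (7) are uniform over all large squares.

**Other squares.** The first three corner values lie within $CT^{-3/2}$ of $q$. By (4), the fourth lies within $CT^{-3\alpha^2/2}$ of $\varphi(q)$. So the four values have diameter at most $CT^{-1.4}$.

Embed $M$ smoothly in a Euclidean space. Interpolate $v$ bilinearly on each square, and compose with a smooth retraction of a tubular neighborhood onto $M$. For large $k$ this gives a Lipschitz map $v:\mathbb C\to M$.

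On a large square, (7) gives, as ambient vectors,
$$\partial_1v=E_qa+o(|a|),\qquad\partial_2v=J_qE_qa+o(|a|).$$
On the other squares, $|dv|\le CT^{-1.4}$. Since $J$ is uniformly continuous, $v$ is an $(\eta_k,CT^{-1.4})$-curve with $\eta_k\to0$.

Fix $R>1$. The map $z\mapsto v(RTz)$ is an $(\eta_k,CRT^{-0.4})$-curve, so Lemma 4 applies to it for large $k$. Evaluating at $z=1/R$ gives
$$\sigma<\rho(v(0),v(T))\le CR^{-\alpha},$$
with $C$ independent of $R$. This is false for large $R$. Theorem 5 is proved. ∎

### 4.4. Proof of Theorem A

Finiteness in part (1), and all of part (2), follow from Theorem 5 and the $C^0$-openness of Brody hyperbolicity.

The proof of (4) applies to all $J$-holomorphic self-maps. These maps are closed under uniform limits, so they form a compact semigroup. Let $g$ be a surjective one. Choose $j_1<j_2<\cdots$ with $g^{j_k}\to h$, and let $g'$ be a subsequential limit of $g^{j_{k+1}-j_k-1}$. Then $gg'h=g'gh=h$. The map $h$ is a uniform limit of surjections, so it is surjective. Thus $g'=g^{-1}$, which completes part (1).

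For part (3), let $J$ be Lipschitz and let $J_k\to J$ uniformly. We first show that every $J$-curve $u$ is locally a uniform limit of $J_k$-curves.

Restrict $u$ to a small disc and rescale that disc to $D$. By Lemma 1, we may assume that $\sup|u|$ and $\|\partial u\|_{L^4(D)}$ are as small as we wish in the chart at $u(0)$. Extend the coefficients $A,A_k$ of $J,J_k$ from a fixed small ball by radial retraction. The equation for $u_k=u+\mathcal Cf_k$ is
$$f_k=A_k(u_k)(\partial u+\mathcal Sf_k)-A(u)\partial u.$$
It has a solution $f_k\in L^4(D)$, by the fixed point argument of Lemma 2. Since $A$ is Lipschitz,
$$\|f_k\|_{L^4}\le\tfrac12\|f_k\|_{L^4}+\big(\sup|A_k-A|+C\|f_k\|_{L^4}\big)\|\partial u\|_{L^4}.$$
Hence $f_k\to0$. So $u_k\to u$ uniformly, and $u_k$ is a $J_k$-curve for large $k$.

It follows that any uniform limit of elements $g_k\in\operatorname{Aut}(M,J_k)$ is $J$-holomorphic. It is also surjective, so it lies in $\operatorname{Aut}(M,J)$.

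Fix $\eta>0$. By (4) and compactness, if $J'$ is close enough to $J$, every $g\in\operatorname{Aut}(M,J')$ lies within $\eta$ of some $\theta(g)\in\operatorname{Aut}(M,J)$. The latter group is finite. So for small $\eta$ the element $\theta(g)$ is unique, and $\theta$ is a homomorphism. Its kernel is a group all of whose elements satisfy $|g|\le\eta$. By Lemma 7 the kernel is trivial when $\eta\le\sigma$. ∎

## 5. The Dini threshold

### Proof of Theorem B(2)

Let $u:D\to M$ be a $J$-curve, and work in the chart at $u(0)$. We may take $\omega_0=C\omega$ in (2). Apply Lemma 4 with $\alpha=3/4$, and rescale a fixed small disc to $D_2$. Then Lemma 1 applies, and
$$|\bar\partial u|\le\gamma_j|\partial u|\quad\text{on }D_{2^{-j}},\qquad\gamma_j=C\omega(2^{-3j/4}).$$
The Dini condition gives $\sum\gamma_j<\infty$.

Put $a_j=\|\partial u\|_{4,2^{-j}}$ and $f=\mathbf 1_D\bar\partial u$. By Lemma 1, $a_0\le C$ and the holomorphic function $h=u-\mathcal Cf$ is uniformly bounded on $D$.

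For $j\ge1$, estimate $\partial u=h'+\mathcal Sf$ on $D_{2^{-j}}$. The term $h'$ is bounded. The part of $f$ on $D_{2^{1-j}}$ contributes at most $C\gamma_{j-1}a_{j-1}$, by the $L^4$ bound for $\mathcal S$. For $0\le l\le j-2$, the part on $D_{2^{-l}}\setminus D_{2^{-l-1}}$ contributes at most $C\gamma_la_l$, by the size of the kernel. Thus
$$a_j\le C+C\sum_{l<j}\gamma_la_l.$$
By induction, $a_j\le C\prod_{l<j}(1+C\gamma_l)$, which is bounded.

Morrey's inequality now gives $\rho(u(0),u(z))\le C|z|$ near $0$. Since $M$ is compact, this holds on the whole original disc, with $C$ independent of $u$. Precomposing with automorphisms of $D$ shows that all $J$-curves $D\to M$ are $C$-Lipschitz for the Poincaré distance. Summing along chains gives $\rho\le Cd_J$. ∎

### A local model

The construction below makes every step of a fine staircase much shorter in the Kobayashi sense than in the Euclidean sense.

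**Lemma 10.** *Let $n\ge2$, and let $\omega$ be a modulus that is not Dini. Let $I\subset\mathbb C^n$ be a compact segment with a neighborhood $U$. There are structures $J\in C^\omega$, arbitrarily uniformly close to $i$ and equal to $i$ outside a compact subset of $U$, for which the endpoints of $I$ are joined by Kobayashi chains of arbitrarily small length. Each disc in these chains has as its image a flat round disc relatively compact in $U$.*

*Proof.* After a unitary map and a translation, $I=\{(s,s,0):0\le s\le\ell\}$ in $\mathbb C\times\mathbb C\times\mathbb C^{n-2}$.

For $\zeta\ne0$ and $\lambda\ge0$, put $e=\zeta/|\zeta|$ and define a complex structure $\Gamma(\zeta,\lambda)$ on $\mathbb R^2$ by
$$e\mapsto(1+\lambda)ie,\qquad ie\mapsto-e/(1+\lambda).$$
Put $\Gamma(0,0)=i$. Note that $\Gamma(-\zeta,\lambda)=\Gamma(\zeta,\lambda)$.

Let $\chi\ge0$ be smooth, compactly supported in $U$, and equal to $1$ near $I$. For small $\theta>0$ set
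$$\zeta=z_1-z_2,\qquad\lambda=\theta\chi\,\omega(|\zeta|),\qquad J=\Gamma(\zeta,\lambda)\oplus\Gamma(\zeta,\lambda)\oplus i.$$
The difference $J-i$ is $\lambda$ times a smooth function of $(\lambda,e)$, so it is $O(\theta)$.

To check the modulus, take two points at distance $r$, and let $|\zeta|$ be the larger of their two values of $|z_1-z_2|$. If $|\zeta|\le4r$, then $J-i=O(\omega(r))$ at both points. Otherwise $e$ changes by $O(r/|\zeta|)$ and $\lambda$ changes by $O(\omega(r))$. Concavity gives $\omega(|\zeta|)r/|\zeta|\le\omega(r)$. Hence $J\in C^\omega$.

Define
$$f(r)=r\exp\Big(-\theta\int_r^1\frac{\omega(s)}s\,ds\Big),\qquad F(\zeta)=f(|\zeta|)\frac{\zeta}{|\zeta|},\qquad F(0)=0.$$
Since $\omega$ is not Dini, $f(r)/r\to0$ as $r\to0$. In the frame $(e,ie)$, with $r=|\zeta|$,
$$dF=\frac{f(r)}r\operatorname{diag}(1+\theta\omega(r),\,1).$$
So, away from $0$, the inverse $H=F^{-1}$ is $C^1$ and is a curve for the structure $\Gamma(\zeta,\theta\omega(|\zeta|))$. Near $0$ it is continuous and injective with bounded distortion. Its energy is therefore at most a constant times the area of its image, and $H$ is $W^{1,2}$ across $0$.

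For a small $c>0$ independent of $s\in[0,\ell]$, the maps
$$u_s(z)=(s+H(cz),\,s,\,0),\qquad v_s(z)=(s,\,s+H(cz),\,0)\qquad(z\in D)$$
lie in $\{\chi=1\}$ and are $J$-curves. For small $h>0$,
$$u_s(f(h)/c)=(s+h,s,0)=v_{s+h}(-f(h)/c).$$
So two discs join $(s,s,0)$ to $(s+h,s+h,0)$, with total length $2\operatorname{artanh}(f(h)/c)=o(h)$. Take $h=\ell/N$ and concatenate $N$ such pairs. The total length tends to zero as $N\to\infty$. ∎

### Proof of Theorem B(3)

Start with a smooth hyperbolic structure. In the chart at some point, multiply its coefficient $A$ by a cutoff that vanishes near the point and equals $1$ outside a small ball. This is a $C^0$-small smooth change, after which the structure equals $i$ near the point.

Insert there a structure from Lemma 10. The result is of class $C^\omega$, and two distinct points have Kobayashi pseudodistance zero. It is Brody hyperbolic by $C^0$-openness. ∎

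### Proof of Theorem B(4)

Let $J_0$ be continuous. Take any $\varepsilon>0$ small enough that (3) holds around $J_0$ with $\alpha=3/4$. Let $(p_m,q_m)$ be a dense sequence in $M\times M$.

We construct continuous structures $J_m$ and increasing compact sets $K_m$, starting from $K_0=\emptyset$. Each $K_m$ will be a finite union of smoothly embedded closed 2-discs, and we require:

- $\|J_m-J_{m-1}\|\le2^{-m}\varepsilon$, and $J_m=J_{m-1}$ on $K_{m-1}$;
- $d_{J'}(p_m,q_m)\le1/m$ whenever $\|J'-J_0\|\le\varepsilon$ and $J'=J_m$ on $K_m$.

Since $K_{m-1}$ has codimension at least two, its complement is open, dense and connected. Choose a smooth embedded arc in this complement, with endpoints as close as we wish to $p_m$ and $q_m$. Choose smooth coordinates near the arc in which it is a straight segment.

Cut the arc into finitely many pieces, on each of which $J_{m-1}$ is as close as we wish to a constant structure. Shorten the pieces slightly to make them disjoint. The number of gaps is now fixed, and the gaps can be made arbitrarily short. By (3), we can arrange that these gaps and the two end gaps have total $d_{J'}$-length at most $1/(2m)$, for every $J'$ within $\varepsilon$ of $J_0$.

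Take disjoint thin neighborhoods of the pieces, missing $K_{m-1}$. In each, use a cutoff to make the structure constant near the piece, and then apply Lemma 10. This gives $J_m$, with $\|J_m-J_{m-1}\|\le2^{-m}\varepsilon$. It also gives chains across the pieces of total length at most $1/(2m)$. Add the closures of their finitely many discs to $K_{m-1}$ to obtain $K_m$. These discs remain curves for every structure that agrees with $J_m$ on $K_m$, so both requirements hold.

The uniform limit $J$ of the $J_m$ lies within $\varepsilon$ of $J_0$ and agrees with $J_m$ on $K_m$. Hence $d_J(p_m,q_m)\le1/m$ for all $m$. Every tail of the sequence $(p_m,q_m)$ is dense, and $d_J$ is continuous by B(1). Therefore $d_J\equiv0$. ∎
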